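# The idempotent core of an enriched monad from a single diagonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lucyshyn-Wright proved that an enriched monad has an idempotent core whenever every morphism factors as a dense morphism followed by a closed embedding. We give a self-contained proof of all six parts of his theorem in about a page. It uses one factorization of each unit and one ordinary diagonal fill-in. The argument also gives a necessary and sufficient condition for the core to exist, and removes the cotensor hypothesis from his enriched form of Fakir's theorem.

## 1. Previous results and what is new

An *idempotent core* of a monad is an idempotent monad that inverts the same morphisms. Fakir [5] constructed it on complete, well-powered categories by transfinite iteration. Casacuberta and Frei [2] studied it under the name *idempotent approximation*. Under completeness hypotheses, Applegate and Tierney [1] and Day [4] factored an adjunction into a reflection and an adjunction with conservative left adjoint. Cassidy, Hébert and Kelly [3, Theorem 3.3] proved a variant for ordinary categories, using finite limits and intersections of strong subobjects.

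Lucyshyn-Wright [7, Theorem 6.25] proved an enriched theorem that assumes no limits. It is Theorem 1 below. To my knowledge, his is the only published proof at this generality. It has three stages.

1. Construct a reflection onto the objects that are both *separated* and *complete* for a variable class of morphisms. Its universal property is proved by a pullback argument on hom-objects.
2. Apply this construction a second time, to the empty class, to obtain a reflection onto the separated objects. Deduce that complete objects are separated.
3. Identify the resulting monad using a theory of orthogonal pairs, reflective hulls and monad morphisms in 2-categories.

Traced through its cross-references, that proof rests on about thirty numbered results of [7] and on several from [8].

**The new proof** avoids all three stages. We factor the unit as $B\to KB\to TB$ and check that $KB$ is complete and that $T$ inverts $B\to KB$. The universal property is then the *definition* of completeness, and separatedness is a one-line consequence instead of a prerequisite. No auxiliary reflection or reflective hull is needed, and only the unenriched existence half of density is used. Unlike the earlier proofs of special cases, the argument forms no limit in the category and uses no iteration.

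The lifting step itself is not new. Lifting against a section is an idea from the proof of [3, Theorem 3.3], also used in [7, Lemma 6.17]. The elementary facts in §3 have counterparts in [7] too, and they are all proved here. The contribution is to show that this one step suffices.

The shorter route also gives two results stronger than those of [7]: an exact existence criterion (Theorem 3) and an existence theorem without cotensors (Theorem 5). Numbers in citations of [7] refer to the arXiv version.

## 2. The theorem

Let $\mathcal V$ be a symmetric monoidal closed category, not assumed to have limits. Let $\mathcal B$ be a $\mathcal V$-category. A *morphism* of $\mathcal B$ is a morphism of its underlying category, and a *section* is a split monomorphism.

For $e\colon A\to B$ and $m\colon X\to Y$, write $e\downarrow m$ if

$$
\begin{array}{ccc}
\mathcal B(B,X)&\xrightarrow{\ \mathcal B(B,m)\ }&\mathcal B(B,Y)\\[2pt]
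{\scriptstyle \mathcal B(e,X)}\big\downarrow\qquad&&\qquad\big\downarrow{\scriptstyle \mathcal B(e,Y)}\\[2pt]
\mathcal B(A,X)&\xrightarrow{\ \mathcal B(A,m)\ }&\mathcal B(A,Y)
\end{array}
\tag{$*$}
$$

is a pullback in $\mathcal V$. In that case, passing to underlying sets shows that every commutative square $mu=ve$ has a *diagonal*: a morphism $k$ with $ke=u$ and $mk=v$.

For a class $\mathcal H$ of morphisms, put

$$\mathcal H^\downarrow=\{m: h\downarrow m\text{ for all }h\in\mathcal H\},\qquad \mathcal H^\uparrow=\{e: e\downarrow h\text{ for all }h\in\mathcal H\}.$$

A *$\mathcal V$-prefactorization system* is a pair $(\mathcal E,\mathcal M)$ with $\mathcal M=\mathcal E^\downarrow$ and $\mathcal E=\mathcal M^\uparrow$. Both classes are then stable under composition with isomorphisms. It is a *$\mathcal V$-factorization system* if every morphism has a chosen factorization $me$ with $e\in\mathcal E$ and $m\in\mathcal M$. It is *proper* if $\mathcal B(e,X)$ and $\mathcal B(X,m)$ are monic for all $e\in\mathcal E$, $m\in\mathcal M$ and $X$. In particular, $\mathcal E$ then consists of epimorphisms and $\mathcal M$ of monomorphisms.

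Let $(T,\eta,\mu)$ be a $\mathcal V$-monad on $\mathcal B$, and let $\Sigma$ be the class of morphisms that $T$ inverts. Following [7], but omitting the prefix "$T$-", we use these terms.

- An object $X$ is *complete* if $\mathcal B(h,X)$ is invertible for all $h\in\Sigma$.
- An object $X$ is *separated* if $\eta_X\in\mathcal M$.
- The *closed embeddings* are the members of $\mathcal M\cap\Sigma^\downarrow$.
- The *dense* morphisms are the members of $(\mathcal M\cap\Sigma^\downarrow)^\uparrow$.
- An *idempotent core* of $T$ is an idempotent $\mathcal V$-monad that inverts exactly $\Sigma$.

Let $J\colon\mathcal L\hookrightarrow\mathcal B$ be the full sub-$\mathcal V$-category of complete objects.

**Theorem 1** (Lucyshyn-Wright). *Let $(\mathcal E,\mathcal M)$ be a proper $\mathcal V$-factorization system on $\mathcal B$. Suppose that every morphism factors as a dense morphism followed by a closed embedding. Then:*

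1. *The idempotent core $(K,\rho,\lambda)$ of $T$ exists.*
2. *Its $\mathcal V$-reflective subcategory is $\mathcal L$.*
3. *Every complete object is separated.*
4. *There is a unique morphism of $\mathcal V$-monads $\iota\colon K\to T$, and its components are closed embeddings.*
5. *The components of the unit $\rho$ are dense.*
6. *Every $\mathcal V$-adjunction $F\dashv G\colon\mathcal C\to\mathcal B$ inducing $T$ factors through the reflection onto $\mathcal L$, and the induced left $\mathcal V$-adjoint $FJ\colon\mathcal L\to\mathcal C$ is conservative.*

Besides the basic calculus of adjunctions, we use two textbook facts.

- Every $\mathcal V$-monad is induced by a $\mathcal V$-adjunction, for instance its Kleisli adjunction.
- Reflections can be constructed objectwise [6, §1.11]. Suppose each $B$ has a morphism $\rho_B\colon B\to KB$ into a given full replete sub-$\mathcal V$-category, with $\mathcal B(\rho_B,X)$ invertible for every $X$ in that subcategory. Then $\rho$ is the unit of a $\mathcal V$-reflection onto it. The induced $\mathcal V$-monad $(K,\rho,\lambda)$ is idempotent, with $\lambda^{-1}=\rho K$.

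## 3. The proof

Fix any $\mathcal V$-adjunction $F\dashv G\colon\mathcal C\to\mathcal B$ inducing $T$.

**Lemma 2.** *For $f\colon A\to B$, the following are equivalent:*

- (i) *$Tf$ is invertible;*
- (ii) *the naturality square $Tf\cdot\eta_A=\eta_B\cdot f$ has a diagonal $k\colon B\to TA$;*
- (iii) *$Ff$ is invertible.*

*Proof.* Given (i), take $k=(Tf)^{-1}\eta_B$. Given (ii), let $\bar k\colon FB\to FA$ be the transpose of $k$. The equations $kf=\eta_A$ and $Tf\cdot k=\eta_B$ transpose to $\bar k\cdot Ff=1$ and $Ff\cdot\bar k=1$. Finally, (iii) implies (i) because $T=GF$. ∎

We record four immediate facts.

**(A)** *Every $GC$, and so every $TB$, is complete.* For $h\in\Sigma$, the morphism $\mathcal B(h,GC)\cong\mathcal C(Fh,C)$ is invertible by Lemma 2.

**(B)** *Given $m\colon X\to Y$ with $Y$ complete, $X$ is complete if and only if $m\in\Sigma^\downarrow$.* A square $(*)$ with invertible right side is a pullback exactly when its left side is invertible.

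**(C)** *A morphism $h\colon X\to Y$ in $\Sigma$ between complete objects is invertible.* Completeness of $X$ gives $r$ with $rh=1$. Then $hrh=h$, and completeness of $Y$ gives $hr=1$.

**(D)** *Every section lies in $\mathcal M$.* Write it as $me$ with $e\in\mathcal E$ and $m\in\mathcal M$. Then $e$ is an epic section, hence invertible.

### Proof of Theorem 1

**The construction.** Factor each $\eta_B$ as

$$B\xrightarrow{\ \rho_B\ }KB\xrightarrow{\ \iota_B\ }TB,$$

with $\rho_B$ dense and $\iota_B$ a closed embedding. By (A) and (B), $KB$ is complete. Since

$$\mu_B\cdot T\iota_B\cdot T\rho_B=\mu_B\cdot T\eta_B=1,$$

the morphism $T\rho_B$ is a section between complete objects. By (B) and (D), it is a closed embedding. As $\rho_B$ is dense, the square $T\rho_B\cdot\eta_B=\eta_{KB}\cdot\rho_B$ has a diagonal. By Lemma 2, we conclude:

$$\rho_B\in\Sigma\quad\text{and}\quad KB\text{ is complete.}\tag{$\dagger$}$$

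**Parts 1, 2 and 5.** By $(\dagger)$ and the definition of completeness, $\mathcal B(\rho_B,X)$ is invertible for every $X\in\mathcal L$. So the dense morphisms $\rho_B$ form the unit of a $\mathcal V$-reflection onto $\mathcal L$. Let $(K,\rho,\lambda)$ be its idempotent $\mathcal V$-monad. Since $T\rho\colon T\to TK$ is a natural isomorphism, $Tf$ is invertible if and only if $TKf$ is. By (C), this holds if and only if $Kf$ is invertible. Thus $K$ is an idempotent core.

**Part 3.** If $X$ is complete, then $\rho_X$ is invertible by (C). Hence $\eta_X=\iota_X\rho_X\in\mathcal M$.

**Part 4.** Since $TB$ is complete, the closed embedding $\iota_B$ is the only morphism with $\iota_B\rho_B=\eta_B$. So $\iota$ is the only candidate for a monad morphism. The same uniqueness gives $\iota=(T\rho)^{-1}\cdot\eta K$, so $\iota$ is $\mathcal V$-natural. It preserves multiplication because $\rho K=\lambda^{-1}$ and

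$$(\mu\cdot T\iota\cdot\iota K)\cdot\rho K=\mu\cdot T\iota\cdot\eta K=\mu\cdot\eta T\cdot\iota=\iota.$$

**Part 6.** By (A), $G=JG'$ for a $\mathcal V$-functor $G'\colon\mathcal C\to\mathcal L$, and the adjunction restricts to $FJ\dashv G'$. Its composite with the reflection has right adjoint $G$, so is isomorphic to $F\dashv G$. If $FJ$ inverts $f$, then $f\in\Sigma$, so $f$ is invertible by (C). ∎

**Uniqueness of the core.** Let $S$ be any idempotent core, with unit $\sigma$. Then $S$ inverts $\sigma_B$, so $\sigma_B\in\Sigma$. Also $SB$ is complete, by (A) applied to $S$. Thus $\sigma$ satisfies $(\dagger)$, and so it too is a reflection onto $\mathcal L$.

## 4. What else the argument gives

The proof of Theorem 1 is finished, and does not depend on this section.

Lemma 2 and (A)–(C) use no factorization system. So §3 shows that an arbitrary $\mathcal V$-monad has an idempotent core exactly when every object $B$ admits a morphism $\rho_B$ satisfying $(\dagger)$.

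### An exact criterion

**Theorem 3.** *Let $T$ be a $\mathcal V$-monad on any $\mathcal V$-category $\mathcal B$.*

(a) *$T$ has an idempotent core if and only if each $\eta_B$ factors through a morphism $\rho_B\colon B\to KB$ such that $KB$ is complete and every square $su=v\rho_B$, with $s$ a section between complete objects, has a diagonal.*

(b) *Let $(\mathcal E,\mathcal M)$ be a $\mathcal V$-factorization system in which $\mathcal E$ consists of epimorphisms. Then $T$ has an idempotent core if and only if each $\eta_B$ factors as a dense morphism followed by a closed embedding. In that case all six conclusions of Theorem 1 hold.*

*Proof.* The construction in §3 derives $(\dagger)$ from the condition in (a). The whole proof of Theorem 1 uses only the hypotheses in (b). This proves both "if" statements and the last sentence.

Conversely, suppose a core exists, so that its unit satisfies $(\dagger)$. Put $\iota_B=(T\rho_B)^{-1}\eta_{KB}$, so that $\eta_B=\iota_B\rho_B$. By (B), $\rho_B\downarrow s$ for every morphism $s$ between complete objects. This proves (a).

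For (b), $\rho_B$ is dense because it lies in $\Sigma$, and $\iota_B\in\Sigma^\downarrow$ by (B). By the formula for $\iota_B$, it remains to show that $\eta_X\in\mathcal M$ when $X$ is complete. Write $\eta_X=me$ with $e\in\mathcal E$ and $m\in\mathcal M$. Then $Fe$ is a section because $F\eta_X$ is one, and $Fe$ is epic because $F$ is a left adjoint. Hence $e\in\Sigma$. Completeness of $X$ now makes the epimorphism $e$ a section, so $e$ is invertible. ∎

The condition in (b) is strictly weaker than the hypothesis of Theorem 1. Take $\mathcal V=\mathbf{Set}$ and the six-element poset

$$0<\{x,y\}<\{b,t\}<1,$$

where the two elements in each pair are incomparable. Let $\mathcal E$ be the identities and $\mathcal M$ all morphisms. Let $T$ send $0,x,y,t$ to $t$, and $b,1$ to $1$. This monad is its own core.

Suppose that $0\le c\le b$ were a dense–closed factorization. Lifting the $\Sigma$-morphisms $0\le x$ and $0\le y$ against $c\le b$ gives $x,y\le c$, so $c=b$. Lifting $0\le b$ against the closed embedding $t\le1$ then gives $b\le t$, which is false.

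### The relative theorem, and existence from intersections

The last two results use standard stability properties [8, Proposition 4.4]. For a $\mathcal V$-prefactorization system, $\mathcal M$ contains the isomorphisms and is closed under composition, $\mathcal V$-pullbacks and $\mathcal V$-intersections. If the system is proper, then $gf\in\mathcal M$ implies $f\in\mathcal M$, so (D) holds. Here a *$\mathcal V$-limit* is a limit preserved by every $\mathcal B(A,-)\colon\mathcal B\to\mathcal V$.

We first recover the relative theorem [7, Theorem 6.20], which our proof bypassed. For $\Gamma\subseteq\Sigma$, call $X$ *$\Gamma$-complete* if $\mathcal B(h,X)$ is invertible for all $h\in\Gamma$. Facts (A)–(C) hold with $\Gamma$ in place of $\Sigma$, by the same proofs.

**Proposition 4.** *Let $(\mathcal E,\mathcal M)$ be a proper $\mathcal V$-prefactorization system, let $\Gamma\subseteq\Sigma$, and put $\mathcal N=\mathcal M\cap\Gamma^\downarrow$. Suppose that each $\eta_B$ factors as $\iota_B\rho_B$ with $\iota_B\in\mathcal N$ and $\rho_B\in\mathcal N^\uparrow$. Then $\rho$ is the unit of a $\mathcal V$-reflection onto the separated $\Gamma$-complete objects.*

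*Proof.* Put $\Delta=\Sigma\cap\mathcal N^\uparrow$, so that $\Gamma\subseteq\Delta$ and $\mathcal N\subseteq\Delta^\downarrow$. As in §3, $T\rho_B$ is a section between complete objects, so it lies in $\mathcal N$. Lemma 2 then gives $\rho_B\in\Delta$. The codomain of $\rho_B$ is $\Delta$-complete by (A) and (B). So $\rho$ is the unit of a $\mathcal V$-reflection onto the $\Delta$-complete objects.

A $\Delta$-complete object $X$ is $\Gamma$-complete, and it is separated because $\rho_X$ is invertible. Conversely, if $X$ is separated and $\Gamma$-complete, then $\eta_X\in\mathcal N$ by (B). So $X$ is $\Delta$-complete, by (B) again. ∎

Since Lemma 2 asks only for an ordinary diagonal, we can also construct the core without producing an enriched factorization system.

**Theorem 5.** *Let $\mathcal M$ be a class of monomorphisms of $\mathcal B$ that contains the sections and is closed under composition. Suppose that $\mathcal V$-pullbacks of $\mathcal M$-morphisms along arbitrary morphisms, and $\mathcal V$-intersections of arbitrary families of $\mathcal M$-morphisms, exist and lie in $\mathcal M$. Then every $\mathcal V$-monad on $\mathcal B$ has an idempotent core.*

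*Proof.* A $\mathcal V$-limit $X$ of complete objects is complete, since for $h\in\Sigma$ the morphism $\mathcal B(h,X)$ is a limit of isomorphisms.

Fix $B$, and consider all $\mathcal M$-morphisms into $TB$ that have complete domain and through which $\eta_B$ factors. The identity is one of them. Let $\iota\colon K\to TB$ be their intersection. Then $K$ is complete, and $\eta_B=\iota\rho$ for some $\rho$.

As before, $T\rho$ is a section. Form its pullback along $\eta_K$, with projections $p\colon P\to K$ and $q\colon P\to TB$. Then $p\in\mathcal M$ and $P$ is complete. Naturality of $\eta$ gives $r\colon B\to P$ with $pr=\rho$ and $qr=\eta_B$.

Thus $\iota p$ is one of the morphisms intersected, so $\iota$ factors through $\iota p$. As $\iota$ and $p$ are monic, $p$ is invertible. Now $qp^{-1}$ is a diagonal for the naturality square of $\rho$, and Lemma 2 gives $(\dagger)$. ∎

This contains [7, Corollary 6.26], which also assumes that $\mathcal B$ is cotensored and that $\mathcal M$ belongs to a proper $\mathcal V$-prefactorization system. Taking $\mathcal V=\mathbf{Set}$ and $\mathcal M$ the class of all monomorphisms gives Fakir's existence theorem for complete, well-powered categories.
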